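# A barrier proof that Serrin's problem is solvable in a non-flat epigraph for N ≥ 9

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pino, Pacard and Wei proved that, for every monostable nonlinearity and every $N\ge9$, Serrin's overdetermined problem has a bounded solution in a smooth epigraph that is not a half-space. We give a short proof by the maximum principle. One positive supersolution of the Jacobi operator of a minimal graph yields two ordered barriers, and Perron's method gives the solution.

## 1. Introduction

Let $f$ be smooth, with
$$f(0)=f(1)=0,\qquad f>0\ \text{ on }(0,1),\qquad f'(1)<0. \tag{1}$$
Let $w$ be the increasing solution of $w''+f(w)=0$ on $[0,\infty)$ with $w(0)=0$ and $w(\infty)=1$. Put $a=w'(0)>0$.

**Theorem** ([DPW, Theorem 1]). *Let $f$ satisfy (1) and let $N\ge9$. There are a smooth non-affine function $\Phi:\mathbb R^{N-1}\to\mathbb R$, with epigraph $\Omega=\{x_N>\Phi\}$, and a function $u\in C^\infty(\overline\Omega)$ such that*
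$$\Delta u+f(u)=0,\quad 0<u<1\ \text{ in }\Omega,\qquad u=0,\quad \partial_\nu u=a\ \text{ on }\partial\Omega,$$
*where $\nu$ is the inner normal.*

The proof also gives $\partial_Nu>0$, and the $O(\varepsilon)$ approximation of $u$ by the profile $w$ around a minimal graph dilated by $1/\varepsilon$. We do not treat the other results of [DPW], which concern other surfaces and a uniform $C^2$ bound for the displacement of the boundary.

### Previous work

The theorem answers a question of Berestycki, Caffarelli and Nirenberg [BCN]. For rigidity results in the opposite direction, see [FV, WW].

The only proof I know is that of [DPW], an infinite-dimensional Lyapunov–Schmidt reduction. It needs a gluing scheme, a Dirichlet-to-Neumann linear theory, and several fixed point arguments in weighted Hölder spaces. It also imports from [DKW], and then extends, the refined asymptotics of the Bombieri–De Giorgi–Giusti graph and the solvability theory of its Jacobi operator.

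Kamburov [K] used barriers for a different problem, with a harmonic function between two free boundaries. I borrow from him the plan of displacing an approximate solution by a positive Jacobi supersolution. His proof still rests on the fine analysis of [DKW]. Another construction for that problem is in [LWW].

### What is new

The proof below uses no result of [DPW], [DKW] or [K]. It never inverts the linearization of the overdetermined problem. There are three simplifications.

1. All errors are measured by one explicit weight $g$, and only one Jacobi equation, $Jh=-g$, is solved. Its barrier is a sum of two monomials. The original 1969 bounds on the minimal graph are enough for this.
2. The barriers are compared directly along vertical lines. Neither their monotonicity nor a global gradient bound for the minimal graph is needed.
3. Perron's method is run on the whole space. Monotonicity of the solution is then automatic, and its Lipschitz bound comes from an inf-convolution.

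The profile corrections and the logarithmic shift in Section 3 are modelled on [DPW].

### Results used

Besides textbook elliptic theory, including the Dirichlet problem and interior estimates for minimal graphs [GT], we use three results. Write
$$X=(X',z)=(x,y,z)\in\mathbb R^4\times\mathbb R^4\times\mathbb R,\qquad R=|X'|,\qquad P=|x|^2-|y|^2.$$
Let $\mathcal C=\{P=0\}\subset\mathbb R^8$ be the Simons cone, and let $\mathcal K=\{P>0\}$. Call a function on $\mathbb R^8$ *symmetric* if it depends only on $|x|,|y|$ and is odd under $x\leftrightarrow y$.

**(A)** [BDG] *There is a smooth symmetric entire solution $G$ of the minimal surface equation with $PR\le G\le C_0P(1+R)$ in $\mathcal K$.*

The upper barrier in [BDG] has the form $H\big(P+PR(1+D(P/R^2)^{\lambda-1})\big)$, with $\lambda>1$, $H(0)=0$ and $H'$ bounded. This gives the stated upper bound.

**(B)** [G] *Entire minimal graphs bound perimeter-minimizing sets. A sequence of minimizing boundaries in $\mathbb R^9$ meeting a fixed ball subconverges locally to a minimizing boundary. The singular set of the limit has dimension at most $1$. Near regular points, the convergence is smooth and one-sheeted.*

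A continuous $u\ge0$ is a *viscosity solution with constant $a$* if $\Delta u+f(u)=0$ in $\{u>0\}$ and the following holds. Let $X_0\in\partial\{u>0\}$ and $\phi\in C^2$, with $\phi(X_0)=0$ and $\nabla\phi(X_0)\ne0$. If $\phi^+\le u$ near $X_0$, then $|\nabla\phi(X_0)|\le a$. If $\phi^+\ge u$ near $X_0$, then $|\nabla\phi(X_0)|\ge a$.

**(C)** [DS, Theorem 1.1], [KN] *There is a dimensional constant $\bar\varepsilon>0$ with the following property. Let $u$ be a viscosity solution in $B_1$ with constant $1$, for any smooth $f$, and let $0\in\partial\{u>0\}$. Suppose that $|f(u)|\le\bar\varepsilon$ and $(X\cdot e-\bar\varepsilon)^+\le u\le(X\cdot e+\bar\varepsilon)^+$ for a unit vector $e$. Then, near $0$, the set $\{u>0\}$ is one side of a smooth hypersurface, $u$ is smooth up to it, and $|\nabla u|=1$ on it.*

Here [DS] gives $C^{1,\alpha}$ regularity. The hodograph transform of [KN] produces an equation in divergence form with a conormal boundary condition, so difference quotients and Schauder estimates give smoothness.

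## 2. The minimal graph

On $\mathbb R^9$ define
$$r=\sqrt{1+R^2},\qquad \rho=\sqrt{1+|X|^2},\qquad \mu=\frac{\rho}{\rho+r^3},\qquad g=\frac{\mu^{3/5}}{r^{3}},\qquad \ell=\frac{\log r}{r^{2}}.$$
Then $\frac12r^{-2}\le\mu\le1$, and
$$\tfrac12r^{-21/5}\le g\le r^{-3},\qquad \mu r^{-3}\le g,\qquad |D^jg|\le C_jr^{-j}g. \tag{2}$$

For a minimal hypersurface $\Gamma$ with principal curvatures $k_i$, let $S_j=\sum_i k_i^j$ and $J=\Delta_\Gamma+S_2$. On a graph $\{z=F(X')\}$, the function $\zeta=(1+|\nabla F|^2)^{-1/2}$ is positive and $J\zeta=0$. Hence $J$ obeys the maximum principle on bounded domains.

**Proposition 1.** *There is a symmetric entire minimal graph $\Gamma=\{z=F(X')\}$ with*
$$cPR\le F\le CP(1+R)\quad\text{in }\mathcal K \tag{3}$$
*and with the following properties.*

*(a) There is $c_0>0$ such that, for each $Y\in\Gamma$, the set $r(Y)^{-1}(\Gamma-Y)\cap B_{c_0}$ is a graph over its tangent plane at $0$, with all $C^k$ norms bounded independently of $Y$.*

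*(b) On $\Gamma$ we have $S_2=6r^{-2}+O(rg)$. Up to errors $O(g)$,*
$$S_3=0,\qquad S_4=6r^{-4},\qquad S_2^2=36r^{-4},\qquad \Delta_\Gamma S_2=-36r^{-4},\qquad J\ell=r^{-4}.$$

*(c) There is a smooth function $h$ on $\Gamma$ with*
$$Jh=-g,\qquad h\ge cr^2g,\qquad |\nabla_\Gamma^jh|\le Cr^{2-j}g\quad(j=0,1,2).$$

Curvature decay as in (a) goes back to Simon [S]. Here it is a by-product of the proof.

**Proof. Step 1: a star-shaped solution.** For a function $G$, write $G_\lambda(X')=G(\lambda X')/\lambda$. With $G$ from (A),
$$\lambda^2PR\le G_\lambda\le C_0\lambda P(1+\lambda R)\quad\text{in }\mathcal K.$$
Let $\bar G=\inf_{\lambda\ge1}G_\lambda$ on $\overline{\mathcal K}$, extended symmetrically. Where $R\ge1$, only $\lambda^2\le2C_0$ matters in the infimum. So $\bar G$ is continuous there, and $\bar G\ge PR\ge G_{\lambda_0}$ in $\mathcal K\cap\{R\ge1\}$, where $\lambda_0=1/(2C_0)$.

Let $F_n$ solve the minimal surface equation in $B_n$ with boundary values $\bar G$. By uniqueness it is symmetric, so it vanishes on $\mathcal C$. Comparison with $G_{\lambda_0}$ and with each $G_\lambda$, $\lambda\ge1$, gives
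$$G_{\lambda_0}\le F_n\le\bar G\quad\text{in }\mathcal K\cap B_n.$$
For $\lambda<1$ it follows that $(F_n)_\lambda\le\bar G_\lambda\le\bar G=F_n$ on $\partial(\mathcal K\cap B_n)$. Hence $(F_n)_\lambda\le F_n$ inside.

By interior estimates, a subsequence converges to an entire solution $F$. It satisfies (3), and $F_\lambda\le F$ in $\mathcal K$ for $\lambda<1$. Differentiating at $\lambda=1$ gives
$$X'\cdot\nabla F\ge F\ \text{ in }\mathcal K,\qquad\text{and so}\qquad |z|\,\zeta\le R\ \text{ on }\Gamma. \tag{4}$$

**Step 2: limits at infinity.** Let $(Y_j',z_j)\in\Gamma$ with $R_j=|Y_j'|\to\infty$. By symmetry we may assume $z_j\ge0$. By (3) and (B), along a subsequence,
$$z_j/R_j^3\to b\in[0,\infty),\qquad (\Gamma-z_je_9)/R_j\to\Gamma_\infty.$$
The singular set of $\Gamma_\infty$ is $O(4)\times O(4)$-invariant, and orbits off the $z$-axis have dimension at least $3$. Thus both the limit and the convergence are smooth off the axis. Since the sequence was arbitrary, (a) follows.

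By (3), $c|P|R\le b\le C|P|R$ on $\Gamma_\infty$. There are two cases.

- If $b=0$, then $\Gamma_\infty\subset\mathcal C\times\mathbb R$. Equality holds because $\mathcal C\setminus\{0\}$ is connected.
- If $b>0$, then $\Gamma_\infty$ misses the axis, and by (4) its normal is horizontal. So $\Gamma_\infty=\Sigma\times\mathbb R$, where $\Sigma\subset\mathcal K$ is a smooth invariant minimal hypersurface on which $PR$ is bounded. Again by (4), $\Sigma$ has a unit normal $n$ with $Z:=X'\cdot n\ge0$.

**Step 3: two supersolutions.** We claim that, for large $r$,
$$Jr^{-\gamma}\le-\tfrac18r^{-\gamma-2}\quad\text{on }\Gamma,\qquad \gamma\in\{\tfrac{11}5,\tfrac{14}5\}. \tag{5}$$
The main point is that every limit in Step 2 satisfies
$$R^2S_2\le6+6Z^2/R^2. \tag{6}$$
On the cone, $R^2S_2=6$ and $Z=0$.

For $\Sigma$, take a component of its profile curve in the variables $(s,t)=(|x|,|y|)$. Parametrize it by arclength, with tangent $(\cos\theta,\sin\theta)$ and $n=(\sin\theta,-\cos\theta)$. Since $st'-ts'=Z\ge0$, the ratio $t/s$ is nondecreasing, so the curve is not a loop. Followed backwards it stays bounded, because $P/R^2$ does not decrease and $PR$ is bounded. Being properly embedded, it starts at a point $(s_0,0)$, where $\theta=\pi/2$.

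Put $\kappa_1=\sin\theta/s$, $\kappa_2=\cos\theta/t$ and $D=\kappa_1-\kappa_2$. The principal curvatures are $\theta'$, $\kappa_1$ (three times) and $-\kappa_2$ (three times). Thus $\theta'=-3D$.

At the starting point $\kappa_2=-\theta'=3D$, so $D=1/(4s_0)>0$. At any later zero of $D$ we would have $D'=\kappa_1^2P/(st)>0$. Hence $D>0$ throughout.

From $s^2\kappa_1^2+t^2\kappa_2^2=1$ and $Z=s^2\kappa_1-t^2\kappa_2$ we get
$$R^2\kappa_1\kappa_2=1-ZD,\qquad st\,(Z-R^2D)=s^3\cos\theta-t^3\sin\theta=:W.$$
(Note that $4W$ is the derivative of $s^4-t^4$, the function used in [DP].) Initially $W=0$, and
$$W'=3s^2t^2(\kappa_2^2-\kappa_1^2)+3D(s^4\kappa_1+t^4\kappa_2)=3DPZ\ge0.$$
Therefore $0<R^2D\le Z$. This proves (6), since
$$R^2S_2=12R^2D^2+6R^2\kappa_1\kappa_2=6+12R^2D^2-6ZD\le6+6Z^2/R^2.$$

On $\Sigma$ or $\mathcal C$ we have $\Delta R^2=14$ and $|\nabla R|^2=1-Z^2/R^2$. So (6) gives
$$R^{\gamma+2}JR^{-\gamma}=\gamma(\gamma+2)\Big(1-\frac{Z^2}{R^2}\Big)-7\gamma+R^2S_2\le(\gamma-2)(\gamma-3)=-\frac4{25}.$$
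Since $\frac4{25}>\frac18$, the smooth convergence in Step 2 yields (5).

**Step 4: proof of (c).** On $\Gamma$ we have $r\le\rho\le Cr^3$, so $g\asymp\rho^{3/5}r^{-24/5}$. Also $|\nabla_\Gamma\rho|,|\nabla_\Gamma r|\le1$ and $\Delta_\Gamma\rho^2=16$. By (5) and the product rule, for large $r$,
$$J(\rho^{3/5}r^{-14/5})\le-\tfrac18\rho^{3/5}r^{-24/5}+Cr^{-21/5}.$$
The last term is absorbed by (5) with $\gamma=11/5$. So, for suitable constants,
$$\bar h=C_1\rho^{3/5}r^{-14/5}+C_2r^{-11/5}\asymp r^2g$$
satisfies $J\bar h\le-g$ outside a compact set $\Gamma_0=\Gamma\cap\{r\le r_0\}$.

Let $h_n>0$ solve $Jh_n=-g$ in $\Gamma\cap\{r<n\}$ with zero boundary values, and put $A_n=\max_{\Gamma_0}h_n/\zeta$. The maximum principle outside $\Gamma_0$ gives
$$h_n\le A_n\zeta+\bar h,\qquad h_n\le(1+CA_n)\bar h.$$
Suppose that $A_n\to\infty$ along a subsequence. Then $h_n/A_n$ subconverges to a Jacobi field that is at most $C\bar h$ and touches $\zeta$ from below. By the strong maximum principle it equals $\zeta$, so $\zeta\le C\bar h$. But on $\mathcal C\times\{0\}\subset\Gamma$ we have $\bar h\le Cr^{-11/5}$, while (3) gives $|\nabla F|\le Cr^2$ there, so that $\zeta\ge cr^{-2}$. This is a contradiction.

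Thus $h_n$ subconverges to a solution of $Jh=-g$ with $0\le h\le Cr^2g$. The derivative bounds follow from (a), (2) and rescaled Schauder estimates. For the lower bound, note that $\Delta_\Gamma h\le-g$ and $\Delta_\Gamma|X-Y|^2=16$. So $h$ lies above $c\,g(Y)\big(r(Y)^2/4-|X-Y|^2\big)$ on $\Gamma\cap B_{r(Y)/2}(Y)$. Now take $X=Y$.

**Step 5: proof of (b).** On $\mathcal C\times\mathbb R$ the nonzero principal curvatures are $\pm1/R$, three of each sign. On functions of $R$, the Laplacian is $\partial_R^2+6R^{-1}\partial_R$. So the identities in (b) hold there exactly, with $R$ in place of $r$.

By (2), it suffices to bound the errors on $\Gamma$ by $C\mu r^{-2}$ for $S_2$, by $C\mu r^{-3}$ for $S_3$, and by $C\mu r^{-4}(1+\log r)$ for the other quantities. Where $\mu$ is bounded below, these bounds follow from (a).

Suppose instead that $\mu(Y)$ is small. Then $R(Y)$ is large. Rescale as in Step 2. By the case $b=0$, in a ball of fixed radius about the image of $Y$, the surface is the normal graph over $\mathcal C\times\mathbb R$ of a function $v$ that is small in $C^5$.

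By (3), $|P|\le C\mu(Y)$ on this rescaled piece, so $|v|\le C\mu(Y)$. Both surfaces are minimal, so $v$ solves a homogeneous linear elliptic equation with controlled coefficients. Hence $\|v\|_{C^4}\le C\mu(Y)$ on a smaller ball. Replacing $R$ by $r$ costs a further relative error $O(r^{-2})=O(\mu)$. Scaling back gives the required bounds. ∎

## 3. The barriers

Let $d$ be the signed distance to $\Gamma$, positive above $\Gamma$. Since $\Gamma$ is an entire graph, $d$ is nondecreasing in $z$, and $d\to\pm\infty$ as $z\to\pm\infty$, locally uniformly in $X'$. Define $t_0$ and $\sigma$ by
$$\int_0^\infty(t+t_0)\,w'(t)^2\,dt=0,\qquad \sigma(X)=\varepsilon^{-1}d(\varepsilon X)-t_0.$$

**Proposition 2.** *For small $\varepsilon>0$ there are Lipschitz functions $U_\pm\ge0$ on $\mathbb R^9$ with the following properties. The sets $\Omega_\pm=\{U_\pm>0\}$ are smooth, $U_\pm\in C^\infty(\overline{\Omega_\pm})$, and:*

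*(i) $\pm\big(\Delta U_\pm+f(U_\pm)\big)<0$ in $\Omega_\pm$, and $\pm\big(|\nabla U_\pm|-a\big)<0$ on $\partial\Omega_\pm$;*

*(ii) $U_-(X)\le\min\{1,U_+(X+Te_9)\}$ for all $X$ and all $T\ge0$;*

*(iii) $|U_\pm-w(\sigma^+)|\le C\varepsilon$, and $\{\sigma>C\varepsilon\}\subset\Omega_\pm\subset\{\sigma>-C\varepsilon\}$.*

**Proof.** We work at the scale of $\Gamma$, with the operator $\varepsilon^2\Delta U+f(U)$ and the boundary quantity $\varepsilon|\nabla U|$. At the end we replace $U_\pm(X)$ by $U_\pm(\varepsilon X)$.

**Step 1: profiles.** Let $\kappa=\sqrt{-f'(1)}$ and $L=\partial_t^2+f'(w)$. The function $w'$ is decreasing, $Lw'=0$, $|w''|\le Cw'$, and $w'\asymp1-w\asymp e^{-\kappa t}$.

Call a function $E(t)$ *tame* if $|E|\le C(1+t)^Kw'$ for some $C$ and $K$. If $E$ is smooth and tame and $\int_0^\infty Ew'=0$, then
$$p(t)=-w'(t)\int_0^t\frac1{w'(s)^2}\Big(\int_s^\infty Ew'\Big)ds$$
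solves $Lp=E$ with $p(0)=p'(0)=0$. Moreover $p,p',p''$ are tame. Writing $\tau=t+t_0$, define $p$ and $q$ in this way by
$$Lp=\tau w',\qquad Lq=(\beta+6\tau^3)w'+36\tau p'+36p-18f''(w)p^2. \tag{7}$$
The constant $\beta$ is chosen to make the second right-hand side orthogonal to $w'$. For $t\ge0$ and $Y\in\Gamma$, set
$$V(t,Y)=w(t)+\varepsilon^2S_2(Y)\,p(t)+\varepsilon^4r(Y)^{-4}q(t).$$

Fix any smooth function $m$ with $m(0)=0$, $m'(0)=-1$ and $m=1$ on $[1,\infty)$. Since $Lm\to-\kappa^2$ at infinity, there is $\Lambda\ge2$ such that
$$Lm-\Lambda w'\le-\kappa^2/2\quad\text{on }[0,\infty). \tag{8}$$

**Step 2: definition.** Let $\delta=M\varepsilon$, where $M\ge1$ and $M^2\varepsilon\le1$. The constants in Steps 2–4 do not depend on $M$ or $\varepsilon$. We will fix $M$ large and then take $\varepsilon$ small. On $\Gamma$ put
$$\eta_\pm=\varepsilon^2\beta\ell\mp\delta\Lambda h.$$
By (2) and Proposition 1(c),
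$$|\nabla_\Gamma^j\eta_\pm|\le C\delta r^{5/2-j}g\quad(j\le2),\qquad\text{so}\qquad|\eta_\pm|\le C\delta,\quad|\nabla_\Gamma\eta_\pm|^2\le C\varepsilon g. \tag{9}$$

Let $\Theta(X)=\log^2(r(X)/\varepsilon)$ and $\mathcal T=\{|d|<3\varepsilon\Theta\}$. Any fixed power of $\Theta$ is $O((r/\varepsilon)^\alpha)$ for every $\alpha>0$. In particular, $|d|/r$ is uniformly small in $\mathcal T$. By Proposition 1(a), the nearest point $Y=Y(X)\in\Gamma$ is a smooth function on $\mathcal T$. The weights $r$ and $g$ have comparable values at $X$ and at $Y$.

In $\mathcal T$ put
$$t_\pm=d/\varepsilon-t_0-\eta_\pm(Y),$$
and let
$$\Omega_\pm=\{X\in\mathcal T:t_\pm>0\}\cup\{d\ge3\varepsilon\Theta\}.$$
Take a smooth cutoff $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. In $\Omega_\pm$ define
$$U_\pm=1+\chi\Big(\frac d{\varepsilon\Theta}\Big)\big(V(t_\pm,Y)-1\big)\pm\delta\varepsilon^2g(X)\,m(t_\pm).$$
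Above $\mathcal T$ this means $1\pm\delta\varepsilon^2g$. Outside $\Omega_\pm$ put $U_\pm=0$. These functions vanish on the smooth boundaries $\{t_\pm=0\}$ and satisfy $\varepsilon|\nabla U_\pm|\le C$. Once $M$ is fixed, (iii) follows from (9).

**Step 3: proof of (i).** *The outer region $d\ge\varepsilon\Theta$.* Here $t_\pm\ge\Theta/2$ within $\mathcal T$. So $\chi\cdot(V-1)$ and its first two derivatives with respect to $X/\varepsilon$ are $O(e^{-\kappa\Theta/4})=O(\varepsilon^5g)$. Hence
$$U_\pm=1\pm\delta\varepsilon^2g+O(\varepsilon^5g),\qquad\varepsilon^2\Delta U_\pm+f(U_\pm)=\mp\kappa^2\delta\varepsilon^2g+O(\varepsilon^4g). \tag{10}$$

*The inner region $d<\varepsilon\Theta$.* Here $\chi=1$. Write $t=t_\pm$ and $\eta=\eta_\pm$. Extend functions $\psi$ on $\Gamma$, including $r$, to be constant along normals. The usual formulas in Fermi coordinates, together with Proposition 1(a), give
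$$\Delta d=-\sum_i\frac{k_i}{1-dk_i}=-dS_2-d^2S_3-d^3S_4+O(d^4r^{-5}),$$
$$\nabla\psi\cdot\nabla d=0,\qquad|\nabla\psi|\le2|\nabla_\Gamma\psi|,\qquad\Delta\psi=\Delta_\Gamma\psi+O\Big(\frac{|d|}r|\nabla_\Gamma^2\psi|+\frac{|d|}{r^2}|\nabla_\Gamma\psi|\Big).$$
Insert $d=\varepsilon(\tau+\eta)$, and use (9) and Proposition 1(b),(c). We get $\varepsilon^2|\nabla t|^2=1+O(\varepsilon^3g)$ and
$$\begin{aligned}
\varepsilon^2\Delta t&=-\varepsilon^2\tau S_2-\varepsilon^2J\eta-6\varepsilon^4\tau^3r^{-4}+O\big(\varepsilon^3(1+t)^4g\big)\\
&=-\varepsilon^2\tau S_2-\varepsilon^4(\beta+6\tau^3)r^{-4}\mp\delta\varepsilon^2\Lambda g+O\big(\varepsilon^3(1+t)^4g\big).
\end{aligned}$$
Here $g$ may be evaluated at $X$ or at $Y$, since the difference is $O(|d|g)$.

Now apply the product rule
$$\Delta\big(\psi E(t)\big)=\psi E''|\nabla t|^2+\psi E'\Delta t-2E'\,\nabla\psi\cdot\nabla\eta+E\,\Delta\psi.$$
Tame factors absorb all powers of $t$. So, up to errors $O(\varepsilon^3g)$,
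$$\begin{aligned}
\varepsilon^2\Delta\big(w(t)\big)&=w''-\varepsilon^2S_2\tau w'-\varepsilon^4r^{-4}(\beta+6\tau^3)w'\mp\delta\varepsilon^2g\Lambda w',\\
\varepsilon^2\Delta(\varepsilon^2S_2p)&=\varepsilon^2S_2p''-36\varepsilon^4r^{-4}(\tau p'+p),\\
\varepsilon^2\Delta(\varepsilon^4r^{-4}q)&=\varepsilon^4r^{-4}q'',\\
\varepsilon^2\Delta(\delta\varepsilon^2gm)&=\delta\varepsilon^2gm'',\\
f(U_\pm)&=f(w)+f'(w)(U_\pm-w)+18\varepsilon^4r^{-4}f''(w)p^2.
\end{aligned}$$
The fourth line uses (2) and $\varepsilon|\nabla t|\le C$. When the lines are combined, (7) cancels every term without $\delta$, leaving
$$\varepsilon^2\Delta U_\pm+f(U_\pm)=\pm\delta\varepsilon^2g\,(Lm-\Lambda w')+O(\varepsilon^3g). \tag{11}$$

On $\{t=0\}$ the functions $w,p,p',q,q',m$ vanish. Therefore
$$\varepsilon|\nabla U_\pm|=(a\mp\delta\varepsilon^2g)\,\varepsilon|\nabla t|=a\mp\delta\varepsilon^2g+O(\varepsilon^3g). \tag{12}$$
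Since $\delta\varepsilon^2=M\varepsilon^3$, the estimates (8) and (10)–(12) prove (i) for $M$ large.

**Step 4: positivity and proof of (ii).** In the outer region, (10) gives $0<U_-<1<U_+$.

In the inner region $t_\pm\le2\Theta$. Since $p,q,p',q'$ are tame and $\varepsilon^2r^{-2}\Theta^K$ is uniformly small,
$$\partial_tV\ge\tfrac12w',\qquad 1-V\ge cw'\qquad\text{for }0\le t\le2\Theta. \tag{13}$$
Also $|m|\le Cw$ and $m\ge-Cw'$. It follows that $U_\pm\ge w(t_\pm)/4>0$ and $U_-<1$ there.

Let $X\in\Omega_-$ and $\tilde X=X+Te_9$ with $T\ge0$. The ambient functions $r$ and $\Theta$ take the same values at both points, and $d(\tilde X)\ge d(X)$. If $\tilde X$ is in the outer region, then $U_+(\tilde X)>1>U_-(X)$.

Otherwise both points satisfy $|d|<\varepsilon\Theta$. Let $Y,\tilde Y$ be their projections, and put $H=h(Y)+h(\tilde Y)$. Then
$$C\ge H\ge cr^2\big(g(Y)+g(\tilde Y)\big)\ge cr^{-11/5},\qquad|r(Y)-r(\tilde Y)|\le2\varepsilon\Theta\le Cr^{1/10}.$$
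Recall that $S_2=6r^{-2}+O(rg)$. Hence each of $\ell$, $r^{-4}$ and $S_2$ changes by at most $Cr^{-1/2}H$ from $Y$ to $\tilde Y$.

Put $t=t_-(X)$ and $\tilde t=t_+(\tilde X)$. Then
$$\tilde t-t\ge(\delta\Lambda-C\varepsilon^2)H\ge\delta H,$$
so $\tilde X\in\Omega_+$. By (13), tameness and $m\ge-Cw'$,
$$\begin{aligned}
U_+(\tilde X)-U_-(X)&\ge\tfrac12\big(w(\tilde t)-w(t)\big)-C\varepsilon^2\big(r^{-1/2}\Theta^K+\delta\big)Hw'(t)\\
&\ge(c\delta-C\varepsilon^{3/2})\,Hw'(t)>0.
\end{aligned}$$
This proves (ii). ∎

## 4. Perron's method

Perron's method for free boundary problems is due to Caffarelli [C]. We prove the version we need. The change of variable in Step 1 is in the spirit of Modica's gradient bound [M].

**Proposition 3.** *There is a viscosity solution $u:\mathbb R^9\to[0,1]$ with constant $a$ that is nondecreasing in $z$ and satisfies $U_-\le u\le U_+$.*

**Proof.** Call a continuous $v:\mathbb R^9\to[0,1]$ a *supersolution* if every $C^2$ function $\phi$ touching $v$ locally from below at a point $X_0$ satisfies, at $X_0$,
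$$\Delta\phi+f(v)\le0\quad\text{if }v(X_0)>0,\qquad|\nabla\phi|\le a\quad\text{if }v(X_0)=0. \tag{14}$$
The minimum of two supersolutions is a supersolution. Let
$$\underline U(X)=\sup_{T\ge0}U_-(X-Te_9).$$
This function is Lipschitz and nondecreasing in $z$. Let $\mathcal S$ be the set of supersolutions $v\ge\underline U$. By Proposition 2, $\min\{1,U_+\}\in\mathcal S$. Put $u=\inf\mathcal S$, so that $U_-\le u\le U_+$.

**Step 1: $u$ is Lipschitz.** Solve $\omega''+f(\omega)=0$ with $\omega(0)=0$. Take $\omega'(0)$ so large that $\omega'>\max\{a,\operatorname{Lip}\underline U\}$ as long as $0\le\omega\le1$.

Let $v\in\mathcal S$ and $\psi=\omega^{-1}(v)$. For test functions touching $\psi$ from below, (14) becomes
$$\omega'(\psi)\Delta\phi+\omega''(\psi)\big(|\nabla\phi|^2-1\big)\le0\ \text{ if }\psi>0,\qquad|\nabla\phi|\le\frac a{\omega'(0)}<1\ \text{ if }\psi=0. \tag{15}$$
Let
$$\tilde\psi(X)=\min_{X_1}\{\psi(X_1)+|X-X_1|\}.$$
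This is the largest $1$-Lipschitz function below $\psi$, so $\tilde\psi\ge\omega^{-1}(\underline U)$.

We check (15) for $\tilde\psi$. Let $\phi$ touch $\tilde\psi$ from below at $X_0$, and let the minimum defining $\tilde\psi(X_0)$ be attained at $X_1$. If $X_1=X_0$, then $\phi$ touches $\psi$, and (15) holds.

Otherwise $\tilde\psi(X_0)>0$. Also $|\nabla\phi(X_0)|=1$, because $\phi$ touches the cone $\psi(X_1)+|\cdot-X_1|$ from below. The function $\phi(\cdot+X_0-X_1)-|X_0-X_1|$ touches $\psi$ from below at $X_1$. So (15) forces first $\psi(X_1)>0$ and then $\Delta\phi(X_0)\le0$. This is (15) for $\tilde\psi$.

Thus $\omega(\tilde\psi)\in\mathcal S$ and $\omega(\tilde\psi)\le v$. So $u$ is the infimum of those $v\in\mathcal S$ for which $\omega^{-1}(v)$ is $1$-Lipschitz. This family is equi-Lipschitz and closed under minima. Hence $u$ is Lipschitz, and it is a locally uniform limit of functions $v_n\in\mathcal S$.

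**Step 2: $u$ is a monotone supersolution.** Suppose that $\phi$ touches $u$ from below at $X_0$ and violates (14). If $u(X_0)=0$, replace $\phi$ by $(1-\alpha)\phi+A\phi^2$, with $\alpha$ small and $A$ large. The new function still touches $u$ from below, and it has both $|\nabla\phi|>a$ and $\Delta\phi>0$ at $X_0$.

In either case, subtract $|X-X_0|^4$ to make the contact strict. Then $\phi$ plus a constant touches $v_n$ from below at points $X_n\to X_0$. For large $n$ this contradicts (14) for $v_n$.

So $u\in\mathcal S$. For $T\ge0$ the translate $u(\cdot+Te_9)$ also lies in $\mathcal S$, and is therefore at least $u$.

**Step 3: $u$ can be lowered locally.** We have $u>U_-$ on $\overline{\Omega_-}$. Otherwise $U_-$, extended smoothly across $\partial\Omega_-$, would touch $u$ from below, and Proposition 2(i) would contradict (14).

Let $B$ be a closed ball. The set of pairs $(X,T)\in B\times[0,\infty)$ with $X-Te_9\in\overline{\Omega_-}$ is compact. On it,
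$$u(X)\ge u(X-Te_9)>U_-(X-Te_9).$$
Hence there is $\alpha_B>0$ such that
$$(u-\alpha_B)^+\ge\underline U\quad\text{on }B. \tag{16}$$

**Step 4: $u$ is a subsolution.** Suppose not. Then there is $\phi\in C^2$ such that $\phi^+$ touches $u$ from above at a point $X_0$, and one of the following holds:

- $u(X_0)>0$ and $\Delta\phi+f(\phi)<0$ at $X_0$;
- $X_0\in\partial\{u>0\}$, $\phi(X_0)=0$ and $0<|\nabla\phi(X_0)|<a$.

In the second case, replace $\phi$ by $(1+\alpha)\phi-A\phi^2$, with $\alpha$ small and $A$ large. This preserves the stated properties and also gives $\Delta\phi+f(\phi)<0$ at $X_0$.

For small $s>0$, the function $\tilde\phi=\phi+s\big(|X-X_0|^2-s^2/2\big)$ satisfies $\Delta\tilde\phi+f(\tilde\phi)<0$ in $B_s(X_0)$. In that ball, $\tilde\phi>0$ in the first case and $|\nabla\tilde\phi|<a$ in the second. So $\tilde\phi^+$ satisfies (14) there.

Let $v=\min\{u,\tilde\phi^+\}$ in $B_s(X_0)$ and $v=u$ elsewhere. Since $v=u$ near $\partial B_s(X_0)$, the function $v$ is a supersolution. Since $v\ge(u-s^3)^+$, (16) gives $v\in\mathcal S$ for small $s$. But $v<u$ at some point near $X_0$, contradicting the definition of $u$.

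Thus $u$ satisfies the equation and the boundary condition in the viscosity sense. By interior regularity, it is smooth in $\{u>0\}$. ∎

## 5. Proof of the theorem

Let $N=9$. Take $u$ from Proposition 3 and put $\Omega=\{u>0\}$. By Proposition 2(iii),
$$|u-w(\sigma^+)|\le C\varepsilon,\qquad\{\sigma>C\varepsilon\}\subset\Omega\subset\{\sigma>-C\varepsilon\}. \tag{17}$$

**The boundary is smooth.** Let $X_0\in\partial\Omega$. Then $|\sigma(X_0)|\le C\varepsilon$, and $e=\nabla\sigma(X_0)$ is a unit vector. By Proposition 1(a), $|D^2\sigma|\le C\varepsilon$ in $B_1(X_0)$. So, by (17), the function
$$\hat u(\xi)=\frac{u(X_0+\sqrt\varepsilon\,\xi)}{a\sqrt\varepsilon}$$
satisfies
$$(\xi\cdot e-C\sqrt\varepsilon)^+\le\hat u\le(\xi\cdot e+C\sqrt\varepsilon)^+\quad\text{in }B_1.$$
It is a viscosity solution with constant $1$ and right-hand side $O(\sqrt\varepsilon)$. These bounds are uniform in $X_0$. For small $\varepsilon$, (C) shows that $\Omega$ is smooth, that $u\in C^\infty(\overline\Omega)$, and that $\partial_\nu u=a$ on $\partial\Omega$.

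**The domain is a smooth epigraph.** By monotonicity and (17), $\Omega=\{z>\Phi(X')\}$ for a locally bounded function $\Phi:\mathbb R^8\to\mathbb R$. In particular, $\Omega$ is connected. The strong maximum principle gives $u<1$ and $u_z>0$ in $\Omega$.

Suppose that $u_z=0$ at a boundary point. Then $e_9$ is tangent to $\partial\Omega$ there. Since $|\nabla u|$ is constant on $\partial\Omega$,
$$0=\tfrac12\partial_z|\nabla u|^2=a\,\partial_\nu u_z$$
at that point. This contradicts Hopf's lemma for the equation $\Delta u_z+f'(u)u_z=0$. So $u_z>0$ on $\partial\Omega$, and $\Phi$ is smooth by the implicit function theorem.

**The domain is not a half-space.** By (17), $\partial\Omega$ lies within a bounded distance of $\varepsilon^{-1}\Gamma$. By (3), $F\ge cR^3$ on $\{|y|\le|x|/2\}$. Hence $\Phi(x,0)\ge c\varepsilon^2|x|^3$ for large $|x|$, and $\Phi$ is not affine.

For $N>9$, extend $u$ and $\Phi$ to be constant in $N-9$ further horizontal variables. ∎
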